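\documentclass[11pt,a4paper]{article}
\usepackage[left=22mm,right=22mm,top=20mm,bottom=22mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\title{Transcendence and algebraic relations for chains of Mahler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider power series linked by an infinite chain of Mahler equations, in
which the equation and the transformation may change at every step. For
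rational chains of bounded degree, under growth conditions of the classical
kind, transcendence of the first series implies transcendence of its value.
For such chains this answers a problem posed by Mahler in 1969, with no
uniform zero estimate among the hypotheses. For linear systems in one variable
built from finitely many matrices, we prove Nishioka's theorem and the lifting
theorem when the matrices equal the identity at the origin, and also when the
solution is recurrent. An explicit chain of three matrices shows that both
theorems fail for general chains. As an application, every number whose
continued cotangent has nearly minimal growth is transcendental.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $K\subset\mathbb C$ be a number field and let $z=(z_1,\dots,z_n)$. A
\emph{Mahler chain} is a sequence of series $f_k\in K[[z]]$, $k\ge0$, with
\begin{equation}\label{eq:chain}
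f_{k+1}(\Phi_k(z))=R_k(z,f_k(z)).
\end{equation}
Here $\Phi_k$ is a dominant rational self-map of $\mathbb A^n$ over $K$ that
is regular at the origin and fixes it, and $R_k\in K(z,Y)$ has degree
$e_k\ge1$ in $Y$. A \emph{regular orbit} is a sequence of points
$\alpha_k\in(K^\times)^n$ such that $f_k$ converges absolutely at $\alpha_k$
and
\[
\alpha_{k+1}=\Phi_k(\alpha_k),\qquad
f_{k+1}(\alpha_{k+1})=R_k(\alpha_k,f_k(\alpha_k)),
\]
with no denominator vanishing. The chain is \emph{stationary} if
$f_k,\Phi_k,R_k$ do not depend on $k$.

Mahler~\cite{Mahler29} proved the transcendence of $f_0(\alpha_0)$ for
stationary chains with a suitable monomial transformation. In~\cite{Mahler69}
he posed the problem of doing so when the transformations and the equations
vary. Kubota~\cite{Kubota} and Loxton--van der Poorten~\cite{LvdP} gave
sufficient conditions. The latter assume \emph{strong transcendence}, a zero
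estimate for polynomials in $z$ and $f_k$ that is uniform in $k$.
Transcendence of $f_0$ does not give such uniformity: for
$f_0=\sum_j z^{2^{j!}}$ and $\Phi_k(z)=z^2$, the rescaled tails $f_k$
themselves vanish to unbounded order. The inductive method of
Duverney~\cite{Duverney} and Duverney--Nishioka~\cite{DN} overcomes this
difficulty for classes of series in one variable. For infinite products, see
Tachiya~\cite{Tachiya} and Amou--V\"a\"an\"anen~\cite{AV1,AV2}.

Our first result shows that in bounded degree no zero estimate needs to be
assumed. It allows nonlinear equations, several variables, and transformations
that are not monomial. We write $h$ for the absolute logarithmic Weil height
and $\|\cdot\|$ for the maximum norm.

\begin{maintheorem}\label{thm:1}
Let $(\alpha_k)$ be a regular orbit of the chain~\eqref{eq:chain}. Put
$T_k=h(\alpha_k)$ and $f_k=\sum_\mu f_{k,\mu}z^\mu$. Suppose that, for all
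large $k$:
\begin{enumerate}
\item $T_{k+1}\ge\theta e_kT_k>0$ for a constant $\theta>1$;
\item $-\log\|\alpha_k\|\gg T_k$, and
$\bigl|\log|\alpha_k^\mu|\bigr|\gg_\mu T_k$ for each fixed nonzero
$\mu\in\mathbb Z^n$;
\item $\Phi_k$ and $R_k$ have bounded degree and height $o(T_k)$;
\item $h(f_{k,\mu})=o(T_k)$ for each fixed $\mu$, and
$\log|f_{k,\mu}|\le\varepsilon_kT_k(1+|\mu|)$ for all $\mu$, where
$\varepsilon_k\to0$.
\end{enumerate}
If $f_0$ is transcendental over $K(z)$, then $f_0(\alpha_0)$ is
transcendental.
\end{maintheorem}

In (ii), the threshold for $k$ may depend on $\mu$. If $n=1$ and
$\Phi_k(z)=z^{d_k}$ with bounded $d_k>e_k$, then (i) and (ii) hold whenever
$0<|\alpha_0|<1$. In several variables they play the role of Mahler's
assumptions on the dominant eigenvalue and its eigenvector. The bounds
$o(T_k)$ cannot be replaced by $O(T_k)$; see Section~\ref{sec:discussion}.
Corollary~\ref{cor:cotangent} applies the theorem to Lehmer's continued
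cotangents.

For algebraic independence we consider linear chains in one variable,
\begin{equation}\label{eq:linear}
F_k(z)=A_k(z)F_{k+1}(z^{d_k}),\qquad
F_k\in K[[z]]^m,\quad A_k\in\mathrm{GL}_m(K(z)),\quad d_k\ge2.
\end{equation}
Put $D_k=d_0\cdots d_{k-1}$. An algebraic number $\alpha$ with $0<|\alpha|<1$
is \emph{regular} if every $A_k(\alpha^{D_k})$ is defined and invertible. In
the stationary case, Nishioka~\cite{Nishioka} proved that evaluation at a
regular point preserves the transcendence degree. The lifting theorem of
Philippon~\cite{Philippon} and Adamczewski--Faverjon~\cite{AF17} adds that
every relation among the values comes from a relation among the functions.
Extensions to stationary systems in several variables appear
in~\cite{AFseveral,Brechler,NTT}. We prove both statements for two classes of
varying systems.

\begin{maintheorem}\label{thm:2}
Suppose that the pairs $(A_k,d_k)$ in~\eqref{eq:linear} take finitely many
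values, and that one of the following holds:
\begin{enumerate}
\item every $A_k$ is regular at $0$, with $A_k(0)=I$;
\item some subsequence of $(F_k)$ is holomorphic and uniformly bounded on a
fixed disk about $0$, and converges $z$-adically to $F_0$.
\end{enumerate}
Then $F_0$ is meromorphic in the unit disk. Let $\alpha$ be regular. For every
homogeneous $P\in\Qbar[X_1,\dots,X_m]$ with $P(F_0(\alpha))=0$, there is
$\widetilde P\in\Qbar[z,X_1,\dots,X_m]$, homogeneous in $X$, such that
\[
\widetilde P(z,F_0(z))=0,\qquad \widetilde P(\alpha,X)=P(X).
\]
Moreover,
\[
\trdeg_{\Qbar}\Qbar(F_0(\alpha))=\trdeg_{\Qbar(z)}\Qbar(z)(F_0(z)).
\]
\end{maintheorem}

Case (ii) contains the stationary theorems. Case (i) covers the infinite
products $A_0(z)A_1(z^{D_1})A_2(z^{D_2})\cdots$, with factors that need not
commute and may occur in any order. One might expect the conclusions to hold
for every chain built from finitely many matrices. They do not.

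\begin{maintheorem}\label{thm:3}
There is a chain~\eqref{eq:linear} with $m=3$ and $d_k=2$, using three
matrices over $\mathbb Z[z]$ with nonzero constant determinants, that has a
solution $F_0=(f,g,1)^{\mathsf T}$ with the following properties. The series
$f$ and $g$ converge in the unit disk and are algebraically independent over
$\mathbb C(z)$, but $f(1/2)=0$.
\end{maintheorem}

Theorem~\ref{thm:1} is proved in Section~\ref{sec:criterion}. As in Duverney's
method, we compare approximations at consecutive indices. Applied to
irreducible polynomials, the comparison gives a contracting recurrence for
normalized orders of vanishing. Section~\ref{sec:linear} proves
Theorem~\ref{thm:2}. Its auxiliary function is adapted from
Adamczewski--Faverjon~\cite{AFnew}, and it yields relations only for a limit of
the shifted chains. The new step carries these relations back to the given
chain. Section~\ref{sec:examples} contains the applications and the proof of
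Theorem~\ref{thm:3}, and Section~\ref{sec:discussion} examines the hypotheses.

\section{Preliminaries}\label{sec:prelim}

\subsection{Heights}
We use the standard properties of heights found in
Bombieri--Gubler~\cite{BG}. The height of a tuple $(x_1,\dots,x_r)$ is that of
the point $[1:x_1:\dots:x_r]$. The height of a polynomial is that of its tuple
of coefficients. For a rational function we take the coefficients of a reduced
fraction, scaled so that one of them is $1$. Rational maps are treated
coordinate by coordinate. With $\kappa=[K:\mathbb Q]$, Liouville's inequality
reads
\begin{equation}\label{eq:liouville}
\bigl|\log|x|\bigr|\le\kappa\,h(x)\qquad(x\in K^\times).
\end{equation}

\subsection{Weighted orders}
In this subsection we assume (i)--(iv) of Theorem~\ref{thm:1}, and $k$ is
large. By (i), $T_k\to\infty$. By (iii), $T_{k+1}\ll T_k$. Put
$w_{k,i}=-\log|\alpha_{k,i}|$. By (ii) and~\eqref{eq:liouville}, there is
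$c>0$ with
\begin{equation}\label{eq:weights}
cT_k\le w_{k,i}\le\kappa T_k.
\end{equation}
For $G=\sum_\mu G_\mu z^\mu\in K[[z]]$, define
\[
\nu_k(G)=\min\{\langle\mu,w_k\rangle:G_\mu\ne0\},\qquad\nu_k(0)=\infty.
\]
This is a nonnegative valuation on $K[[z]]$. It is $O(T_k)$ on nonzero
polynomials of bounded degree.

Call a sequence of series \emph{tame} if it satisfies condition (iv). Sums and
products of tame sequences are tame. By~\eqref{eq:liouville}, so is a sequence
of polynomials of bounded degree and height $o(T_k)$.

\begin{lemma}\label{lem:dominant}
Let $(G_k)$ be tame and fix $M>0$. For large $k$, the series $G_k$ converges
absolutely at $\alpha_k$, and
\[
\min\{-\log|G_k(\alpha_k)|,\,MT_k\}=\min\{\nu_k(G_k),\,MT_k\}+o(T_k).
\]
\end{lemma}
\begin{proof}
Fix an integer $N$ with $cN>M$. At $\alpha_k$, the absolute values of the
terms of degree at least $N$ have sum at most
\[
\sum_{j\ge N}(j+1)^n\exp\bigl(\varepsilon_kT_k(1+j)-cT_kj\bigr)
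=\exp(-cNT_k+o(T_k)).
\]
By~\eqref{eq:liouville}, a nonzero term with $|\mu|<N$ has absolute value
$\exp(-\langle\mu,w_k\rangle+o(T_k))$. By (ii), the finitely many weights
$\langle\mu,w_k\rangle$ with $|\mu|<N$ are separated by a positive multiple of
$T_k$.

If $\nu_k(G_k)\le MT_k$, the term of least weight has degree less than $N$ and
dominates the sum of all the others. Hence
$-\log|G_k(\alpha_k)|=\nu_k(G_k)+o(T_k)$. If $\nu_k(G_k)>MT_k$, the same
estimates give $|G_k(\alpha_k)|\le\exp(-MT_k+o(T_k))$.
\end{proof}

\begin{lemma}\label{lem:composition}
There is a sequence $\eta_k\to0$ such that
\[
\nu_k(G\circ\Phi_k)\ge(1-\eta_k)\,\nu_{k+1}(G)\qquad(G\in K[[z]]).
\]
\end{lemma}
\begin{proof}
The numerator and denominator of the coordinate $\Phi_{k,i}$ are nonzero
polynomials of bounded degree and height $o(T_k)$. Apply
Lemma~\ref{lem:dominant} to both, with $M$ large. This gives
$w_{k+1,i}=\nu_k(\Phi_{k,i})+o(T_k)$. Since $w_{k+1,i}\ge cT_k$, we get
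$\nu_k(\Phi_{k,i})\ge(1-\eta_k)w_{k+1,i}$ for all $i$, with $\eta_k\to0$. The
assertion follows for monomials, and therefore for all $G$.
\end{proof}

\subsection{Subspaces and their degrees}
Now let $z$ be a single variable, and let $\mathcal O$ be the local ring of
$K[z]$ at $0$. Let $H\subseteq K(z)^m$ be an $s$-dimensional space of row
vectors. The module $H\cap K[z]^m$ is a direct summand of $K[z]^m$. If
$b_1,\dots,b_s$ is a basis of this module, then
\[
\pi_H=b_1\wedge\dots\wedge b_s
\]
has coprime polynomial entries. Their largest degree is denoted by $\deg H$.
There is always a \emph{minimal basis}, that is, one with
$\sum_i\deg b_i=\deg H$; see Forney~\cite{Forney}.

For $\beta\in K$, the \emph{fiber} $H(\beta)$ is the $s$-dimensional span of
the vectors $b_i(\beta)$. It may be computed from any $s$ vectors of $H$ that
are regular and independent at $\beta$. When $\beta=0$, such vectors form an
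$\mathcal O$-basis of $H\cap\mathcal O^m$. By $H\bmod z^N$ we mean the image
of $H\cap\mathcal O^m$ in $(\mathcal O/z^N)^m$.

\begin{lemma}\label{lem:subspaces}
Let $H,H'\subseteq K(z)^m$ have dimension $s\ge1$.
\begin{enumerate}
\item There is a subspace $H^-\subset H$ of dimension $s-1$ such that
\[
h(\lambda)\ge\frac{\deg H}{s}\,h(\beta)-O_H(1)
\qquad\bigl(\beta\in K,\ \lambda\in H(\beta)\setminus H^-(\beta)\bigr).
\]
\item If $H$ and $H'$ have degree at most $\Delta$ and agree modulo
$z^{2\Delta+1}$, then $H=H'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Remove a vector of largest degree from a minimal basis, and let $H^-$ be
the span of the others. Then $\deg H^-\le(1-1/s)\deg H$. Since $\pi_H$ has
coprime entries, the projective height of $\pi_H(\beta)$ is
$(\deg H)h(\beta)+O_H(1)$. This vector is proportional to
$\pi_{H^-}(\beta)\wedge\lambda$, whose height is at most
$(\deg H^-)h(\beta)+h(\lambda)+O_H(1)$.

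(ii) Modulo $z^{2\Delta+1}$, the vectors $\pi_H$ and $\pi_{H'}$ differ by a
unit. Their $2\times2$ minors are thus divisible by $z^{2\Delta+1}$. These
minors have degree at most $2\Delta$, so they vanish.
\end{proof}

For a column vector $G\in K[[z]]^m$, put
\[
\Rel(G)=\{p\in K(z)^m:pG=0\}.
\]

\section{The transcendence criterion}\label{sec:criterion}

We keep the hypotheses of Theorem~\ref{thm:1}. A zero estimate valid at every
index may fail. The following one, valid at infinitely many indices, is
enough.

\begin{proposition}\label{prop:zero}
Suppose that $f_0$ is transcendental over $K(z)$. For any sequence of nonzero
polynomials $P_k\in K[z,Y]$ of bounded degree,
\[
\liminf_{k\to\infty}\frac{\nu_k(P_k(z,f_k))}{T_k}<\infty.
\]
\end{proposition}
\begin{proof}
Every $f_k$ is transcendental. Indeed, if $f_{k+1}$ were algebraic, then so
would be $f_{k+1}\circ\Phi_k$, because $\Phi_k$ is dominant. Then $f_k$ would
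be algebraic, because $e_k\ge1$.

Suppose that the quotient tends to infinity. The number of irreducible factors
of $P_k$ is bounded, so we can choose such a factor $Q_k$ with
\[
q_k:=\nu_k(Q_k(z,f_k))<\infty,\qquad q_k/T_k\longrightarrow\infty.
\]
In particular $Q_k$ involves $Y$ for large $k$.

Write $R_k=U_k/V_k$ in lowest terms. Let $b_k\in K[z]$ be a common denominator
of $\Phi_k$ of bounded degree, let $B$ bound the degrees of the $Q_k$, and put
$r=\deg_YQ_{k+1}$. The polynomial
\[
W_k=b_k^BV_k^r\,Q_{k+1}(\Phi_k(z),U_k/V_k)\in K[z,Y]
\]
has bounded degree. Since $Q_{k+1}$ is irreducible and $\Phi_k$ is dominant,
$Q_{k+1}(\Phi_k(z),Y)$ has $r$ distinct roots $\rho_1,\dots,\rho_r$ in an
algebraic closure of $K(z)$. Up to a factor in $K(z)^\times$,
\[
W_k=\prod_{j=1}^r(U_k-\rho_jV_k).
\]
As polynomials in $Y$, these factors are nonzero, pairwise coprime, and of
degree at most $e_k$. So every root of $W_k$ has multiplicity at most $e_k$,
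and
\[
W_k=Q_k^{m_k}S_k,\qquad 0\le m_k\le e_k,\quad Q_k\nmid S_k.
\]

The resultant of $Q_k$ and $S_k$ with respect to $Y$ is a nonzero polynomial
in $z$ of bounded degree, and it lies in the ideal $(Q_k,S_k)$. Hence
\[
\min\{q_k,\ \nu_k(S_k(z,f_k))\}=O(T_k).
\]
As $q_k/T_k\to\infty$, it follows that $\nu_k(S_k(z,f_k))=O(T_k)$. Therefore
\[
\nu_k(W_k(z,f_k))\le e_kq_k+O(T_k).
\]
On the other hand, by~\eqref{eq:chain}, $W_k(z,f_k)$ is a multiple in $K[[z]]$
of $Q_{k+1}(z,f_{k+1})\circ\Phi_k$. Lemma~\ref{lem:composition} gives
$\nu_k(W_k(z,f_k))\ge(1-\eta_k)q_{k+1}$. Dividing by
$T_{k+1}\ge\theta e_kT_k$, we obtain
\[
\frac{q_{k+1}}{T_{k+1}}\le\frac1{\theta(1-\eta_k)}\cdot\frac{q_k}{T_k}+O(1).
\]
The coefficient tends to $1/\theta<1$. Thus $q_k/T_k$ is bounded, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Put $y_k=f_k(\alpha_k)$, and suppose that $y_0$ is algebraic. After enlarging
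$K$, all the $y_k$ lie in $K$. By (iii),
$h(y_{k+1})\le e_kh(y_k)+O(T_k)$, so (i) gives
\[
\frac{h(y_{k+1})}{T_{k+1}}\le\frac1\theta\cdot\frac{h(y_k)}{T_k}+O(1).
\]
Hence $h(y_k)=O(T_k)$.

Fix an integer $D\ge2$, and let $N$ be the largest integer with $N^n<D^{n+1}$.
We look for a nonzero $P_k\in K[z,Y]$, of degree less than $D$ in each
variable, such that $P_k(z,f_k)$ has no term of total degree less than $N$.
This is a homogeneous linear system of at most $N^n$ equations in $D^{n+1}$
unknowns. Its coefficients have height $o(T_k)$ by (iv). By Cramer's rule it has
a nonzero solution with $h(P_k)=o(T_k)$.

The sequence $P_k(z,f_k)$ is tame, and $\nu_k(P_k(z,f_k))\ge cNT_k$
by~\eqref{eq:weights}. Lemma~\ref{lem:dominant} and the bound for $h(y_k)$
give
\[
\log|P_k(\alpha_k,y_k)|\le-cNT_k+o(T_k),\qquad
h(P_k(\alpha_k,y_k))\le CDT_k+o(T_k),
\]
where $C$ is independent of $D$. Since $N/D\to\infty$, we may fix $D$ so that
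$cN>\kappa CD$. Then~\eqref{eq:liouville} forces $P_k(\alpha_k,y_k)=0$ for all
large $k$. Applying Lemma~\ref{lem:dominant} with arbitrary $M$, we conclude
that $\nu_k(P_k(z,f_k))/T_k\to\infty$. This contradicts
Proposition~\ref{prop:zero}.
\end{proof}

\section{Linear chains}\label{sec:linear}

\subsection{Relations for a limit chain}
Throughout this section $z$ is a single variable. The stationary case of the
first lemma is due to Adamczewski--Faverjon~\cite{AF17}.

\begin{lemma}\label{lem:regular}
If $G$ is the first term of a solution of a chain~\eqref{eq:linear}, then
$K(z)$ is algebraically closed in $K(z)(G)$.
\end{lemma}
\begin{proof}
Let $L$ be the algebraic closure of $\mathbb C(z)$ in
$\mathbb C(z)(G)\subset\mathbb C((z))$. It is a finite extension of
$\mathbb C(z)$. For every $k$, the field $\mathbb C(z)(G)$ is generated over
$\mathbb C(z)$ by power series in $z^{D_k}$. It is therefore stable under
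$z\mapsto\zeta z$ whenever $\zeta^{D_k}=1$, and so is $L$. The finite branch
locus of $L$ is thus invariant under infinitely many rotations, so it lies in
$\{0,\infty\}$. Hence $L=\mathbb C(z^{1/e})$ for some $e$, and
$L\subset\mathbb C((z))$ gives $e=1$. Finally,
$\mathbb C(z)\cap K((z))=K(z)$.
\end{proof}

The next proposition uses no functional equation. The dimension count and the
division by a power of $E$ follow~\cite{AFnew}.

\begin{proposition}\label{prop:limit}
Let $G_j\in K[[z]]^m$ be holomorphic and uniformly bounded on a fixed disk
about $0$. Suppose that $G_j\to G$ in the $z$-adic topology, and that $K(z)$
is algebraically closed in $K(z)(G)$. Let $\beta_j\in K^\times$,
$\lambda_j\in K^m$ and $T_j\to\infty$ satisfy
\[
h(\beta_j),\,h(\lambda_j)\le CT_j,\qquad|\beta_j|\le e^{-cT_j},\qquad
\lambda_jG_j(\beta_j)=0,
\]
with constants $c,C>0$. Then $\lambda_j\in\Rel(G)(\beta_j)$ for infinitely
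many $j$.
\end{proposition}
\begin{proof}
Let $Y=(Y_1,\dots,Y_m)$. Pass to a subsequence for which the ideal
$\mathfrak p\subset K[z,Y]$ of the points $(\beta_j,\lambda_j)$ is maximal
among the ideals of all subsequences. A polynomial outside $\mathfrak p$ then
vanishes for only finitely many $j$, so $\mathfrak p$ is prime. Also
$\mathfrak p\cap K[z]=0$, since the $\beta_j$ are nonzero and tend to $0$.

Put $\mathcal R=K[z,Y]/\mathfrak p$, and let $\mathcal R_\delta$ be the image
of the polynomials of degree at most $\delta$ in $Y$. It is a free
$K[z]$-module. Its rank $r(\delta)$ is eventually a polynomial in $\delta$ of
degree at most $m$, so
\[
r(2\delta)\le2^{m+1}r(\delta)
\]
for large $\delta$. All tensor products below are over $K[z]$. Put
\[
\widehat{\mathcal R}_\delta=\mathcal R_\delta\otimes K[[z]],\qquad
E=YG\in\widehat{\mathcal R}_1.
\]
By flatness, these modules embed in $\mathcal R\otimes K((z))$.

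Suppose first that $E=0$. Write $G=Bg$, where the entries of $g$ form a
$K(z)$-basis of the span of the entries of $G$. Then $\Rel(G)$ is the left
kernel of the matrix $B$, and $E=0$ gives $YB=0$ in $\mathcal R\otimes K(z)$.
So $\lambda_jB(\beta_j)=0$ for large $j$. For all but finitely many $\beta$,
the left kernel of $B(\beta)$ is $\Rel(G)(\beta)$. The conclusion follows.

It remains to exclude $E\ne0$. The extension $K(z)(G)/K(z)$ is regular, so
$\mathcal R\otimes K(z)(G)$ is a domain. Multiplication by $E$ is therefore
injective on it, and by flatness on $\mathcal R\otimes K((z))$. Fix a large
$\delta$. For $0\le t\le\delta$, multiplication by $E^t$ is an injection
$\widehat{\mathcal R}_{2\delta-t}\to\widehat{\mathcal R}_{2\delta}$ of finite
free $K[[z]]$-modules. By the Smith normal form, there is an integer
$c_\delta\ge0$ such that, for all these $t$, all
$x\in\widehat{\mathcal R}_{2\delta-t}$ and all $N\ge c_\delta$,
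\begin{equation}\label{eq:division}
E^tx\in z^N\widehat{\mathcal R}_{2\delta}\quad\Longrightarrow\quad
x\in z^{N-c_\delta}\widehat{\mathcal R}_{2\delta-t}.
\end{equation}

Fix a basis of $\mathcal R_\delta$. Let $\ell$ be large, and put
$N=\lfloor\delta\ell/2^{m+1}\rfloor$ and $N'=N-c_\delta$. Consider elements
$P_0,\dots,P_\delta\in\mathcal R_\delta$ whose coordinates in this basis have
degree less than $\ell$. The condition
\[
\sum_{t=0}^\delta P_tE^t\in z^N\widehat{\mathcal R}_{2\delta}
\]
consists of $Nr(2\delta)\le\delta\ell\,r(\delta)$ linear equations over $K$ in
$(\delta+1)\ell\,r(\delta)$ unknowns. Take a nonzero solution, and let $u$ be
the least index with $P_u\ne0$. Let $\overline G$ be the polynomial truncation
of $G$ modulo $z^{N'}$. By~\eqref{eq:division},
\begin{equation}\label{eq:aux}
\sum_{t=u}^\delta P_t\,(Y\overline G)^{t-u}=z^{N'}S
\qquad\text{for some }S\in\mathcal R_{2\delta-u}.
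\end{equation}

Put $\Lambda_j=\max\{1,\|\lambda_j\|\}$. For large $j$ we have
$G_j\equiv\overline G\pmod{z^{N'}}$, so the uniform bound on $G_j$ gives
\[
|\lambda_j\overline G(\beta_j)|=|\lambda_j(\overline G-G_j)(\beta_j)|
\ll\Lambda_j|\beta_j|^{N'}.
\]
Here and in the next display, the implied constant is independent of $j$.
Evaluating~\eqref{eq:aux} yields
\[
|P_u(\beta_j,\lambda_j)|\ll\Lambda_j^{2\delta}|\beta_j|^{N'}
\le\exp\bigl((2\delta\kappa C-cN')T_j\bigr).
\]
For large $j$, the number $P_u(\beta_j,\lambda_j)$ is a nonzero element of
$K$. Its height is at most $(C\ell+C_\delta)T_j+O_{\delta,\ell}(1)$, where
$C_\delta$ does not depend on $\ell$. Applying~\eqref{eq:liouville} and
letting $j\to\infty$, we obtain
\[
cN'\le\kappa(C\ell+C_\delta+2\delta C).
\]
Divide by $\ell$ and let $\ell\to\infty$. This gives
$c\delta\le2^{m+1}\kappa C$, which is false for large $\delta$.
\end{proof}

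\subsection{Return to the given chain}
Assume the hypotheses of Theorem~\ref{thm:2}. Write $\sigma_k=(A_k,d_k)$, and
let $\Sigma$ be the finite set of these pairs.

In case (i), the vector $v=F_k(0)$ is independent of $k$, and
\begin{equation}\label{eq:product}
F_k(z)=\lim_{l\to\infty}A_k(z)A_{k+1}(z^{d_k})\cdots A_l(z^{D_l/D_k})\,v
\end{equation}
in the $z$-adic topology. On a small fixed disk we have $\|A_l(z)-I\|\ll|z|$,
uniformly in $l$. So the product converges uniformly there, and the $F_k$ are
uniformly bounded. In both cases, therefore, infinitely many $F_k$ are
holomorphic on a common disk. Iterating~\eqref{eq:linear} shows that $F_0$ is
meromorphic in the unit disk and holomorphic at every regular point.

\begin{proposition}\label{prop:linear}
Let $\alpha\in K$ be regular. If $\lambda\in K^m$ and $\lambda F_0(\alpha)=0$,
then $\lambda\in\Rel(F_0)(\alpha)$.
\end{proposition}
\begin{proof}
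We may assume that $\lambda\ne0$. Put
\[
\alpha_k=\alpha^{D_k},\qquad\lambda_0=\lambda,\qquad
\lambda_{k+1}=\lambda_kA_k(\alpha_k).
\]
Then $\lambda_k\ne0$ and $\lambda_kF_k(\alpha_k)=0$. We have
$h(\lambda_{k+1})\le h(\lambda_k)+O(D_k)$ and $h(\alpha_k)=D_kh(\alpha)>0$.
Summing, we find an integer $C_0$ with
\begin{equation}\label{eq:lambda}
h(\lambda_k)\le C_0h(\alpha_k)\qquad(k\ge0).
\end{equation}

For $\sigma=(A,d)\in\Sigma$ and a subspace $H\subseteq K(z)^m$, let
$\sigma^*H$ be the span of the vectors $p(z^d)A(z)^{-1}$ with $p\in H$. It has
the same dimension as $H$. Since $\alpha$ is regular,
\begin{equation}\label{eq:pullback}
\lambda_{k+1}\in H(\alpha_{k+1})\quad\Longleftrightarrow\quad
\lambda_k\in(\sigma_k^*H)(\alpha_k).
\end{equation}
Splitting a polynomial relation for $F_{k+1}(z^{d_k})$ according to exponents
modulo $d_k$ gives
\begin{equation}\label{eq:rel}
\Rel(F_k)=\sigma_k^*\Rel(F_{k+1}).
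\end{equation}
It thus suffices to show that $\lambda_k\in\Rel(F_k)(\alpha_k)$ for one index
$k$.

\smallskip
\emph{Case \textup{(i)}.} Call a subspace $H$ \emph{persistent} if $H(0)v=0$
and $\lambda_k\in H(\alpha_k)$ for infinitely many $k$.

Persistent subspaces exist. By a diagonal argument, choose $k_j\to\infty$ so
that $\sigma_{k_j+i}$ is eventually constant in $j$ for each $i\ge0$.
By~\eqref{eq:product}, $F_{k_j}$ converges $z$-adically to the first term $G$
of a solution of the limit chain, and $G(0)=v$. Lemma~\ref{lem:regular},
\eqref{eq:lambda} and Proposition~\ref{prop:limit} show that $\Rel(G)$ is
persistent.

Let $s\ge1$ be the least dimension of a persistent subspace, and put
$\Delta=sC_0$. We claim that
\begin{equation}\label{eq:bounded}
\text{every persistent subspace of dimension $s$ has degree at most $\Delta$.}
\end{equation}
Let $H$ be such a subspace, and take $H^-$ from
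Lemma~\ref{lem:subspaces}(i). It satisfies $H^-(0)v=0$ but is not persistent.
Hence $\lambda_k\in H(\alpha_k)\setminus H^-(\alpha_k)$ for infinitely many
$k$. That lemma and~\eqref{eq:lambda} prove the claim.

Fix a persistent $H$ of dimension $s$, and a basis $b_1,\dots,b_s$ of
$H\cap K[z]^m$. Let $\tau_i=(B_i,a_i)\in\Sigma$ for $1\le i\le j$. The
subspace $\tau_1^*\cdots\tau_j^*H$ has the basis
\begin{equation}\label{eq:basis}
b_t(z^{a_1\cdots a_j})\,B_j(z^{a_1\cdots a_{j-1}})^{-1}\cdots B_1(z)^{-1}
\qquad(1\le t\le s).
\end{equation}
These vectors are regular at $0$, with values $b_t(0)$. So every iterated
pullback has fiber $H(0)$ at the origin. Choose $j_0$ with $2^{j_0}>2\Delta$.
For $j\ge j_0$, the vectors~\eqref{eq:basis} modulo $z^{2\Delta+1}$ depend
only on $\tau_1,\dots,\tau_{j_0}$, because $B_i(0)=I$. By
Lemma~\ref{lem:subspaces}(ii), the set
\[
\mathcal H=\{\text{iterated pullbacks of $H$ of degree at most $\Delta$}\}
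\]
is finite. We allow $j=0$, so that $H\in\mathcal H$.

The set
$\mathcal H'=\{\sigma^*H_1:\sigma\in\Sigma,\ H_1\in\mathcal H\}\setminus\mathcal H$
is also finite. Its members have dimension $s$ and degree greater than
$\Delta$, and their fibers at $0$ annihilate $v$. By~\eqref{eq:bounded}, there
is an index $l$ such that
\begin{equation}\label{eq:avoid}
\lambda_k\notin H'(\alpha_k)\qquad(k\ge l,\ H'\in\mathcal H').
\end{equation}

Take $k>l$ with $\lambda_k\in H(\alpha_k)$, and put
$H_{i,k}=\sigma_i^*\cdots\sigma_{k-1}^*H$ for $l\le i\le k$.
By~\eqref{eq:pullback}, $\lambda_i\in H_{i,k}(\alpha_i)$. Descending induction
on $i$, using~\eqref{eq:avoid}, shows that every $H_{i,k}$ lies in
$\mathcal H$. There are infinitely many such $k$, so a single subspace $H_*$
equals $H_{l,k}$ for infinitely many of them. In particular
$\lambda_l\in H_*(\alpha_l)$.

For each of these $k$, the products of the basis~\eqref{eq:basis} of $H_{l,k}$
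with $F_l$ are the series
\[
(b_tF_k)(z^{D_k/D_l}).
\]
They are divisible by $z^{D_k/D_l}$, since $b_t(0)F_k(0)=b_t(0)v=0$. Any
$p\in H_*\cap K[z]^m$ is an $\mathcal O$-linear combination of that basis, so
$pF_l$ is divisible by $z^{D_k/D_l}$. Letting $k\to\infty$ gives $pF_l=0$.
Thus $H_*\subseteq\Rel(F_l)$, and $\lambda_l\in\Rel(F_l)(\alpha_l)$.

\smallskip
\emph{Case \textup{(ii)}.} Put $H_k=\Rel(F_k)$. By~\eqref{eq:rel}, these
spaces have a common dimension $s$, and $\pi_{H_{k+1}}(z^{d_k})$ is
proportional to $\pi_{H_k}(z)\bigwedge^sA_k(z)$. The former vector has coprime
entries, so
\[
d_k\deg H_{k+1}\le\deg H_k+O(1).
\]
Hence the degrees $\deg H_k$ are bounded, say by $\delta$. Each $H_k$ then has
a basis of polynomial vectors of degree at most $\delta$.

Polynomial vectors of degree at most $\delta$ form a finite-dimensional space.
So there is $N$ such that, for these vectors, $pF_0\equiv0\pmod{z^N}$ implies
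$pF_0=0$. Far along the given subsequence we have $F_k\equiv F_0\pmod{z^N}$.
Therefore $H_k\subseteq H_0$, and $H_k=H_0$ by dimension.
Lemma~\ref{lem:regular} and Proposition~\ref{prop:limit}, with $G=F_0$, give
$\lambda_k\in H_0(\alpha_k)=H_k(\alpha_k)$ for infinitely many of these $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Enlarge $K$ to contain $\alpha$ and the coefficients of $P$, and put
$\delta=\deg P$. The monomials of degree $\delta$ in the entries of $F_k$
satisfy the chain with matrices $\operatorname{Sym}^\delta A_k$. This chain
inherits hypothesis (i) or (ii), and $\alpha$ is regular for it.
Proposition~\ref{prop:linear} provides $\widetilde P$.

For the last assertion, append the coordinate $1$ to every $F_k$, and let $G$
be the vector of monomials of degree $\delta$ in the enlarged $F_0$. Apply
Proposition~\ref{prop:linear} over every finite extension of $K$. It shows that
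the linear relations over $\Qbar$ among the entries of $G(\alpha)$ form
exactly the fiber at $\alpha$ of the space of relations of $G$ over
$\Qbar(z)$. These two spaces of relations thus have the same dimension.
Consequently the algebras $\Qbar[F_0(\alpha)]$ and $\Qbar(z)[F_0(z)]$ have the
same affine Hilbert function, and hence the same transcendence degree.
\end{proof}

\section{Applications and a counterexample}\label{sec:examples}

\subsection{Algebraic values of linear chains}
The following alternative was proved for stationary systems in~\cite{AF17}.

\begin{corollary}\label{cor:alternative}
Under the hypotheses of Theorem~\ref{thm:2}, let $\alpha\in K$ be regular.
Then each entry of $F_0(\alpha)$ either lies in $K$ or is transcendental.
\end{corollary}
\begin{proof}
Suppose that the $i$-th entry is an algebraic number $\gamma$. Append the
coordinate $1$, and lift the relation $X_i-\gamma X_{m+1}$ by
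Proposition~\ref{prop:linear}. Choose a $K$-linear map $t:\Qbar\to K$ with
$t(1)=1$, and apply it to the coefficients of the lift. The result is again a
functional relation, and its value at $\alpha$ is $X_i-t(\gamma)X_{m+1}$.
Hence $\gamma=t(\gamma)\in K$.
\end{proof}

\subsection{Continued cotangents}
Lehmer~\cite{Lehmer} showed that every positive irrational number has a unique
expansion
\[
\xi=\cot\sum_{k\ge0}(-1)^k\arccot n_k,\qquad n_{k+1}=n_k^2+n_k+c_k,
\]
with integers $n_0\ge0$ and $c_k\ge1$. The choice $n_0=0$ and $c_k=1$ gives
Lehmer's constant. Its transcendence already follows from its explicit
continued fraction and Roth's theorem; see~\cite{Lehmer} and
Rivoal~\cite{Rivoal} for this and related expansions. The next result needs no
information about continued fractions.

\begin{corollary}\label{cor:cotangent}
If $\log c_k=o(2^k)$, then $\xi$ is transcendental. In particular, this holds
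whenever $(c_k)$ is bounded.
\end{corollary}
\begin{proof}
Take $K=\mathbb Q(i)$ and $\Phi_k(z)=z^2/(1+z+c_kz^2)$. For fixed $k$, put
$z_0=z$ and $z_{j+1}=\Phi_{k+j}(z_j)$, and define
\[
f_k(z)=\prod_{j\ge0}\Bigl(\frac{1+iz_j}{1-iz_j}\Bigr)^{(-1)^j}
=\exp\Bigl(2i\sum_{j\ge0}(-1)^j\arctan z_j\Bigr).
\]
Then
\begin{equation}\label{eq:cot}
f_k(z)\,f_{k+1}(\Phi_k(z))=\frac{1+iz}{1-iz},
\end{equation}
which is a chain with $e_k=1$. For $k\ge2$ take $\alpha_k=1/n_k$, so that
$T_k=\log n_k$. We have $T_{k+1}\ge2T_k>0$, and hence $T_k\gg2^k$. Conditions
(i)--(iii) of Theorem~\ref{thm:1} follow.

The coefficient $f_{k,\mu}$ is a polynomial over $\mathbb Z[i]$, independent
of $k$, in $c_k,\dots,c_{k+\mu}$. Its height is therefore $o(T_k)$. Put
\[
\epsilon_k=\sup_{j\ge k}2^{-j}\log(4c_j),\qquad
r_k=\tfrac12\exp(-2^k\epsilon_k)\le\frac1{8c_k}.
\]
The sequence $\epsilon_k$ decreases to $0$. If $|z|\le r_k$, then
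$|\Phi_k(z)|\le2|z|^2\le r_{k+1}$. Thus $|z_j|\le4^{-j}/8$, and $|f_k|\le2$ on
this disk. Cauchy's inequality completes the proof of (iv).

Choose $l\ge2$ with $\alpha_k<r_k$ for $k\ge l$. The orbit is regular from the
index $l$ onward. Moreover, $(\xi+i)/(\xi-i)$ is a nonzero algebraic multiple
of $f_l(\alpha_l)^{\pm1}$. By Theorem~\ref{thm:1}, it remains to prove that
$f_l$ is transcendental.

Suppose that it is algebraic. Put $g_k(x)=f_k(1/x)$ and $p_k(x)=x^2+x+c_k$.
By~\eqref{eq:cot}, every $g_k$ with $k\ge l$ is algebraic. The series
$g_{k+1}\circ p_k$ is fixed by the involution $x\mapsto-1-x$ of
$\mathbb C((1/x))$. Its minimal polynomial over $\mathbb C(x)$ therefore has
coefficients in $\mathbb C(p_k)$, and is obtained from that of $g_{k+1}$ by
substitution. It follows that the $g_k$ have a common degree $e$, and that
their norms $N_k\in\mathbb C(x)^\times$ satisfy
\begin{equation}\label{eq:norm}
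N_k(x)\,N_{k+1}(p_k(x))=\Bigl(\frac{x+i}{x-i}\Bigr)^e.
\end{equation}

Let $S_k$ be the set of nonreal zeros and poles of $N_k$ in $\mathbb C$. A
nonreal number has two distinct preimages under $p_k$, both nonreal.
By~\eqref{eq:norm},
\begin{equation}\label{eq:support}
p_k^{-1}(S_{k+1})\subseteq S_k\cup\{i,-i\}.
\end{equation}
Hence $2(\#S_{k+1}-2)\le\#S_k-2$, so $\#S_k\le2$ for large $k$. Comparing
orders in~\eqref{eq:norm} at $x$ and $-1-x$ gives
\[
\ord_iN_k-\ord_{-1-i}N_k=-e,\qquad\ord_{-i}N_k-\ord_{-1+i}N_k=e.
\]
For large $k$, therefore, $S_k$ consists of one point of $\{i,-1-i\}$ and one
point of $\{-i,-1+i\}$. The left side of~\eqref{eq:support} then has four
points. This forces $S_k=\{-1-i,-1+i\}$ and $p_k(i)\in S_{k+1}$. But
$p_k(i)=c_k-1+i$ has nonnegative real part, while
$S_{k+1}=\{-1-i,-1+i\}$. This is a contradiction.
\end{proof}

\subsection{A chain without lifting}
In the example, one matrix introduces the number $\alpha^{D_k}$ into a linear
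relation. A long run of constant matrices then removes it.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Put
\[
A(z)=\begin{pmatrix}1&z&0\\0&1&z\\0&0&1\end{pmatrix},\qquad
B=\begin{pmatrix}1&0&0\\0&2&0\\0&0&1\end{pmatrix},\qquad
C=\begin{pmatrix}1&-1&0\\0&1&0\\0&0&1\end{pmatrix}.
\]
Define $k_0=0$, $N_j=2^{k_j}$ and $k_{j+1}=k_j+N_j+2$. The $j$-th block of the
chain begins at the index $k_j$. It consists of $A$, then $N_j$ copies of $B$,
then $C$. At $z=0$, all three matrices fix $v=(0,0,1)^{\mathsf T}$. So the
$z$-adic limits~\eqref{eq:product} exist and solve the chain.

The $j$-th block contributes to the product for $F_0$ the factor
\[
A(z^{N_j})B^{N_j}C=
\begin{pmatrix}1&(2z)^{N_j}-1&0\\0&2^{N_j}&z^{N_j}\\0&0&1\end{pmatrix}.
\]
Put
\[
a_j=2^{N_0+\dots+N_{j-1}},\qquad
r_j(z)=\sum_{i<j}\frac{(2z)^{N_i}-1}{a_{i+1}}.
\]
By induction, the product of the first $j$ blocks is
\[
\begin{pmatrix}1&a_jr_j&f^{[j]}\\0&a_j&g^{[j]}\\0&0&1\end{pmatrix},\qquad
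f^{[j]}=\sum_{i<j}a_ir_i(z)z^{N_i},\quad g^{[j]}=\sum_{i<j}a_iz^{N_i}.
\]
Therefore
\[
f=\sum_{j\ge0}a_jr_j(z)z^{N_j},\qquad g=\sum_{j\ge0}a_jz^{N_j}.
\]
We have $a_j\le N_j$, and $|r_j(z)|\le2j$ for $|z|\le1$. So both sums converge
locally uniformly in the unit disk. Every $r_j$ vanishes at $1/2$, and hence
$f(1/2)=0$.

Suppose that $P(z,f,g)=0$ for a nonzero $P\in\mathbb C[z,X,Y]$, chosen of
least total degree in $X,Y$. The polynomials $f^{[j]},g^{[j]}$ have degree at
most $2N_{j-1}$, and agree with $f,g$ modulo $z^{N_j}$. So
$P(z,f^{[j]},g^{[j]})$ has degree $O(N_{j-1})$ and is divisible by $z^{N_j}$.
Since $N_j/N_{j-1}\to\infty$, it is zero for large $j$. Taylor's formula,
applied between the indices $j$ and $j+1$ modulo $z^{2N_j}$, now gives
\[
r_j\,P_X(z,f,g)+P_Y(z,f,g)\equiv0\pmod{z^{N_j}}.
\]
Subtract this congruence from the next one. As $r_{j+1}-r_j$ has nonzero
constant term, we obtain $P_X(z,f,g)\equiv0\pmod{z^{N_j}}$ for all large $j$.
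Thus $P_X(z,f,g)=0$, and then $P_Y(z,f,g)=0$. At least one of $P_X,P_Y$ is a
nonzero polynomial, contradicting the choice of $P$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The height bounds in Theorem~\ref{thm:1} have the correct order. For algebraic
$\alpha$ with $0<|\alpha|<1$, consider
\[
f_0(z)=\sum_{k\ge0}z^{2^k}\bigl(z^{2^k}-\alpha^{2^k}\bigr)
=-\alpha z+\sum_{k\ge1}\bigl(1-\alpha^{2^k}\bigr)z^{2^k}.
\]
Its rescaled tails form a chain satisfying the hypotheses with heights
$O(T_k)$ in place of $o(T_k)$. The series is transcendental by Hadamard's gap
theorem, yet it vanishes at $\alpha$.

Algebraic independence is more sensitive to heights than transcendence is. In
the chain of Theorem~\ref{thm:3}, put $M_k=A_0(0)\cdots A_{k-1}(0)$. The
vectors $M_kF_k$ satisfy the chain with matrices $M_kA_k(z)M_{k+1}^{-1}$.
These matrices equal $I$ at the origin, have degree at most one, and have
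height $O(k)$. The vector $F_0$ is unchanged. Thus the finiteness assumption in
Theorem~\ref{thm:2}(i) cannot be replaced even by bounded degree and heights
$O(\log D_k)$, whereas Theorem~\ref{thm:1} permits heights $o(D_k)$.

Our results do not cover chains of unbounded degree, such as those attached
in~\cite{LvdP} to Hecke--Mahler series whose slope has unbounded partial
quotients. Proposition~\ref{prop:zero} fails in unbounded degree, as the series
$\sum_kz^{D_k}$ shows when $d_k\to\infty$. It remains to find the right
substitute for it. We also do not know whether Theorem~\ref{thm:2}(i) extends
to several variables, or which finite sets of matrices have the lifting
property for every order of the factors.

\end{document}
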